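\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Eh}{\widehat{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Lb}{\bar{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Long Range Percolation Spectrum and Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider long-range percolation on a finitely generated group, with the nearest neighbor edges present and with arbitrary summable connection probabilities. We prove that its wired uniform spanning forest is a single tree if and only if the Green function of the mean network is not square summable. On $\Z$, with decay exponent $s$, the forest is thus a tree exactly when $s\geq 3/2$, as suggested by Benjamini, Berger and Yadin. The main step shows that on amenable groups, if the mean network is slightly more than transient, then all resolvent moments of the random graph agree with those of its mean up to constant factors. This also gives return probabilities and mixing times for general connection probabilities.
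\end{abstract}

\section{Introduction}

Long-range percolation replaces a network in which all pairs of vertices interact weakly by a sparse random graph with the same expected edge weights. This paper is about how much of the behavior of the random walk survives the replacement. For the cycle of length $N$ and probabilities decaying with exponent $1<s<2$, Benjamini, Berger and Yadin \cite{BBY} showed that the mixing time is $N^{s-1}$ up to poly-logarithmic factors. They noticed that $s=3/2$ imitates dimension four, and suggested that the uniform spanning forest of long-range percolation on $\Z$ is a tree if and only if $s\geq 3/2$.

There are two main findings. The first is that the random graph has the same low spectrum as its mean, provided the mean is slightly more than transient. More precisely, all moments of the two resolvents agree up to constant factors (Theorem \ref{thm:upper} and Proposition \ref{prop:lower}). No regularity of the connection probabilities is needed.

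The second is an exact criterion, valid on every finitely generated group: the forest is a single tree if and only if the Green function of the mean network is not square summable (Theorem \ref{thm:usf}). On $\Z^d$ with exponent $s$, this says that the forest is a tree precisely when
$$ d\leq 3 \ \text{ and } \ s\geq 3d/2, \qquad\text{or}\qquad d=4 \ \text{ and } \ s>6 . $$
The case $d=1$ confirms the suggestion of \cite{BBY}, including the critical point. As in \cite{BBY}, these results assume that nearest neighbor edges are present. For power laws in dimensions $d\leq 3$ we remove this assumption throughout the supercritical phase (Theorem \ref{thm:diluted}).

\subsection{The Model}

Let $\Gamma$ be a countable group with identity $o$. A \emph{connection function} is a map $p:\Gamma\to[0,1]$ with $p(o)=0$, $p(x)=p(x^{-1})$ and $|p|:=\sum_x p(x)<\infty$. Let $G$ be the random graph on $\Gamma$ in which each pair $\{x,y\}$ is an edge with probability $p(x^{-1}y)$, independently of the other pairs. Since $\E e^{\deg(o)}\leq e^{2|p|}$, we have
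\begin{equation}\label{eq:deg}
\E\deg(o)^k\leq k!\,e^{2|p|} .
\end{equation}

We say that $p$ \emph{has a backbone} if the set $\{p=1\}$ generates $\Gamma$. The backbone $B$ is then the Cayley graph formed by the edges of probability one. In the model of \cite{BBY} the backbone is the cycle.

We use the mass transport principle freely: $\E\sum_y F(o,y)=\E\sum_y F(y,o)$ for every random $F\geq0$ whose law is invariant under the diagonal action of $\Gamma$. The letters $c,C$ denote positive constants whose values may change.

\subsection{Spectrum and Spanning Forests}\label{sec:defs}

For conductances $w$ put $\Ee_w(f)=\sum_{\{x,y\}}w(x,y)(f(x)-f(y))^2$, and let $L_w$ be the associated Laplacian. Graphs carry unit conductances. Write $L=L_G$, let $D$ be the diagonal matrix of degrees, and set $\Ll=D^{-1}L$. Thus $-\Ll$ generates the rate one simple random walk on $G$.

The \emph{mean network} has conductances $p(x^{-1}y)$ and Laplacian $\Lb=\E L$. Let $\nu$ be the spectral measure of $\Lb$ at $o$, and put
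$$ M_q=\int_{(0,\infty)}\mu^{-q}\,d\nu(\mu) . $$
If the support of $p$ generates an infinite group, then $\nu(\{0\})=0$. In that case $M_1<\infty$ means that the mean network is transient, and $M_2$ is the sum of the squares of its Green function. On $\Z^d$,
\begin{equation}\label{eq:psi}
M_q=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\Psi(\xi)^{-q}\,d\xi,\qquad \Psi(\xi)=\sum_x p(x)(1-\cos\xi\cdot x) .
\end{equation}

For a finite set $\Lambda$, a superscript $\Lambda$ denotes the principal submatrix indexed by $\Lambda$. Suppose that $\Gamma$ is infinite and $p$ has a backbone, and let $\varphi(u)$ be $e^{-tu}$ or $(u+\lambda)^{-k}$ with $\lambda\geq0$. The entries of $\varphi(\Ll^\Lambda)$ are non-negative and increase with $\Lambda$. Their limits define $\varphi(\Ll)$. If $\Gamma$ is amenable, then along a F\o lner sequence
\begin{equation}\label{eq:folner}
\frac{\E\Tr\varphi(\Ll^\Lambda)}{|\Lambda|}\to\E\,\varphi(\Ll)(o,o),\qquad \frac{\Tr\varphi(\Lb^\Lambda)}{|\Lambda|}\to\int\varphi\,d\nu .
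\end{equation}
Indeed, for a fixed finite set $F\ni o$, all but $o(|\Lambda|)$ points $x\in\Lambda$ satisfy $xF\subset\Lambda$. For these points the diagonal entry at $x$ lies between its values for $xF$ and for $\Gamma$.

If $\Gamma$ is finite of order $N$ and $p$ has a backbone, let $0=\gamma_1<\gamma_2\leq\cdots\leq\gamma_N$ and $0=\mu_1<\mu_2\leq\cdots\leq\mu_N$ be the eigenvalues of $\Ll$ and of $\Lb$. Let $\tau(G)$ be the total variation mixing time, with threshold $1/4$, of the lazy walk on $G$.

On an infinite cluster of $G$, let $P$ be the transition matrix of the discrete time simple random walk, and let $g(x,y)=\sum_{n\geq0}P^n(x,y)/\deg(y)$. This symmetric kernel is the increasing limit of the inverses of the matrices $L^\Lambda$, as $\Lambda$ exhausts the cluster.

The \emph{wired uniform spanning forest}, or simply \emph{the forest}, of an infinite connected graph is the weak limit of uniform spanning trees of an exhaustion with wired boundary. When $\Gamma$ is amenable it coincides with the free forest, see \cite{AL}. We use only the following two facts, from Theorem 9.4 of \cite{BLPS}.
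\begin{itemize}
\item[(F1)] The forest is a.s.\ a tree, unless there are two vertices such that independent walks started from them have disjoint traces with positive probability.
\item[(F2)] If two independent walks from some vertex a.s.\ intersect only finitely often, then the forest a.s.\ has infinitely many trees.
\end{itemize}

\subsection{Remarks}

\begin{itemize}
\item The closest earlier estimates concern power laws on $\Z^d$. Berger \cite{Berger} proved transience for $d<s<2d$. Crawford and Sly \cite{CS} and Can, Croydon and Kumagai \cite{CCK} determined return probabilities up to logarithmic factors. Mitsche and Scali \cite{MS} found the order of the mixing time in the diffusive regime. Bounds with logarithmic errors cannot decide the forest problem at $s=3d/2$, or at $(d,s)=(4,6)$. For general $p$, recurrence of the mean network implies recurrence of $G$, see \cite{Bau}. Our upper bound goes in the opposite direction.

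\item Pemantle \cite{Pem} found the transition from tree to forest on $\Z^d$. For walks on transitive networks, infinitely many intersections occur exactly when the squared Green function is not summable \cite{LPS}. So Theorem \ref{thm:usf} says that $G$ and its mean network are always on the same side of this transition.

\item The upper bound comes from a comparison of two partial derivatives, in the manner of Aizenman and Grimmett \cite{AG}. A related interpolation, between the Gaussian free field and percolation, appears in \cite{DGRSY}. Following a resolvent trace under rank one updates is the idea behind the barrier method of \cite{BSS,SV}. The proof of Proposition \ref{prop:tree} adapts an argument of Halberstam and Hutchcroft \cite{HH} for subgraphs of $\Z^d$. We replace their Euclidean embedding by a spectral one, as in \cite{LOG}.

\item Theorem \ref{thm:upper} assumes that $M_q<\infty$ for some $q>1$. It fails under the assumption that $M_q<\infty$ for all $q<1$. Indeed, on $\Z$ with $s=2$ the mean network has spectral dimension $2$, whereas $G$ has spectral dimension strictly less than $2$ \cite{FH}.

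\item Two questions are not settled here.
\begin{enumerate}
\item Is $M_1<\infty$ enough in Theorem \ref{thm:upper}?
\item Does Theorem \ref{thm:usf} hold for all supercritical clusters, without a backbone? We prove the single tree half in full generality. We prove the other half only for power laws with $s<3d/2$.
\end{enumerate}
\end{itemize}

\section{Upper Bound}

\subsection{Trading Conductance for Random Edges}

Let $H$ be a finite dimensional Euclidean space and fix an integer $k\geq1$. For a positive semidefinite $V$ and a positive definite $A$ on $H$, put
$$ \Theta(V,A)=\Tr\,(VA^{-1})^k=\Tr\,(A^{-1/2}VA^{-1/2})^k . $$
By the min-max principle, $\Theta$ increases with $V$ and decreases with $A$. Also $\Theta^{1/k}$ is subadditive in $V$, being a Schatten norm.

\begin{prop}\label{prop:core}
Let $(b_e)$ be a bounded countable family of vectors in $H$. Let $\omega_e$ be independent Bernoulli variables with means $p_e$, where $\sum_e p_e<\infty$, and put $K=\sum_e p_eb_eb_e^T$. Suppose that $A$ is positive definite and that, for some $R\geq1$ and $0<\delta\leq1$,
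\begin{equation}\label{eq:hyp}
\ip{b_e,f}^2\leq Ra^{\delta-1}\ip{f,(A+aK)f}\qquad\text{for all $e$, all $f\in H$ and all $0<a\leq1$.}
\end{equation}
Then for every positive semidefinite $V$,
$$ \E\,\Theta\Big(V,\,A+\sum_e\omega_eb_eb_e^T\Big)\leq a_0^{-k}\,\Theta(V,A+K),\qquad a_0=\Big(\frac{\delta}{(k+2)R}\Big)^{1/\delta} . $$
\end{prop}

\begin{proof}
By continuity we may assume that $V$ is invertible. Replacing $A$ by $V^{-1/2}AV^{-1/2}$ and $b_e$ by $V^{-1/2}b_e$ preserves \eqref{eq:hyp}, so we may assume that $V$ is the identity.

Fix a finite set $I$ of indices and put $K_I=\sum_{e\in I}p_eb_eb_e^T$. For $0\leq t\leq1$ let $\omega^t_e$ be independent Bernoulli variables with means $tp_e$. For $0\leq a\leq a_0$ set
$$ Y=A+a_0(K-K_I)+aK_I+\sum_{e\in I}\omega^t_eb_eb_e^T,\qquad F(t,a)=\E\Tr Y^{-k} . $$
The function $F$ is smooth and decreasing in both variables.

For $e\in I$ and $0\leq u\leq1$, let $Y_{e,u}$ be $Y$ with $\omega^t_e$ replaced by $u$. Put $m_{e,j}(u)=\ip{b_e,Y_{e,u}^{-j}b_e}$. Since $\frac{d}{du}\Tr Y_{e,u}^{-k}=-k\,m_{e,k+1}(u)$, Russo's formula and direct differentiation give
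\begin{equation}\label{eq:partials}
-\partial_tF=k\sum_{e\in I}p_e\,\E\int_0^1m_{e,k+1}(u)\,du,\qquad
-\partial_aF=k\sum_{e\in I}p_e\,\E\,m_{e,k+1}(\omega^t_e) .
\end{equation}

Fix $e$ and drop it from the notation. We have
$$ m_{k+1}'=-\sum_{j=1}^{k+1}m_j\,m_{k+2-j} . $$
The $m_j$ are moments of a positive measure on $(0,\infty)$, so H\"older's inequality gives $m_jm_{k+2-j}\leq m_1m_{k+1}$. For $a>0$ we have $Y_{e,u}\geq A+aK$, so $m_1\leq Ra^{\delta-1}$ by \eqref{eq:hyp}. Hence, with $\rho(a)=(k+1)Ra^{\delta-1}$,
$$ e^{-\rho(a)u}\,m_{k+1}(0)\leq m_{k+1}(u)\leq m_{k+1}(0) . $$
Since $\int_0^1e^{-\rho u}du\geq1/(1+\rho)$, it follows from \eqref{eq:partials} that
$$ -\partial_aF\leq(1+\rho(a))\,(-\partial_tF) . $$

Let $t(a)=\int_a^{a_0}(1+\rho(v))\,dv$. Then $t(0)\leq(k+2)Ra_0^\delta/\delta=1$, and the last inequality says that $F(t(a),a)$ is non-decreasing in $a$. Therefore
$$ F(1,0)\leq F(t(0),0)\leq F(0,a_0)=\Tr(A+a_0K)^{-k}\leq a_0^{-k}\Tr(A+K)^{-k} . $$
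Finally let $I$ increase to the whole index set. Then $K-K_I\to0$, and bounded convergence completes the proof.
\end{proof}

Condition \eqref{eq:hyp} says that effective resistances blow up at an integrable rate as $a\to0$. Scaling alone only gives the rate $1/a$. The next lemma shows that any backbone improves on this rate.

\begin{lem}\label{lem:res}
Suppose that $p$ has a backbone and that $M_q<\infty$ for some $q>1$. Let $w$ be the conductances of the mean network on the pairs outside $B$. Put $\delta=(q-1)/(2q-1)$ and $R=16(M_q+2)$. Then for all finitely supported $f$, all $x,y\in\Gamma$ and all $0<a\leq1$,
$$ (f(x)-f(y))^2\leq Ra^{\delta-1}\big(\Ee_B(f)+a\Ee_w(f)\big) . $$
\end{lem}

\begin{proof}
Write $\bar\Ee=\Ee_B+\Ee_w$ and $\sigma=1-1/q$. Fix an integer $n\geq1$ and let $\mu=n^{-1/q}$. Decompose $f=f_0+f_1+f_2$ according to the parts $\{0\}$, $(0,\mu]$ and $(\mu,\infty)$ of the spectrum of $\Lb$. The function $f_0$ is constant, and it is zero if $\Gamma$ is infinite. By Cauchy--Schwarz, at every vertex $z$,
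$$ f_1(z)^2\leq\bar\Ee(f)\int_{(0,\mu]}\frac{d\nu(v)}{v}\leq M_q\,\mu^{q-1}\bar\Ee(f) . $$
Also $\norm{f_2}^2\leq\bar\Ee(f)/\mu$. So the average $f_S$ of $f$ over any set $S$ of $n$ vertices satisfies
\begin{equation}\label{eq:avg}
(f_S-f_0)^2\leq2\Big(M_q\mu^{q-1}+\frac1{n\mu}\Big)\bar\Ee(f)=2(M_q+1)n^{-\sigma}\bar\Ee(f) .
\end{equation}

Choose $S\ni x$ of size $n$ and connected in $B$. If $|\Gamma|<n$ take $S=\Gamma$ instead, so that $f_S=f_0$. In both cases $(f(x)-f_S)^2\leq n\Ee_B(f)$.

Now take $n=\lceil a^{\delta-1}\rceil$. As $1-\delta=1/(1+\sigma)$, we have $n\leq2a^{\delta-1}$ and $n^{-\sigma}/a\leq a^{\delta-1}$. Both $\Ee_B$ and $a\bar\Ee$ are at most $\Ee_B+a\Ee_w$, so
$$ (f(x)-f_0)^2\leq4(M_q+2)\,a^{\delta-1}\big(\Ee_B(f)+a\Ee_w(f)\big) . $$
The same holds at $y$, and the lemma follows.
\end{proof}

\subsection{Upper Bound}

\begin{thm}\label{thm:upper}
Suppose that $p$ has a backbone and that $M_q<\infty$ for some $q>1$. There is a constant $C$, depending only on $q$ and on upper bounds for $M_q$ and $|p|$, such that the following hold for every integer $k\geq1$.
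\begin{itemize}
\item[(a)] If $\Gamma$ is infinite and amenable, then for every $\lambda\geq0$,
$$ \E\,(\Ll+\lambda)^{-k}(o,o)\leq(Ck)^{Ck}\int(\mu+\lambda)^{-k}\,d\nu(\mu) . $$
\item[(b)] If $\Gamma$ is finite, then
$$ \E\sum_{i\geq2}\gamma_i^{-k}\leq(Ck)^{Ck}\sum_{i\geq2}\mu_i^{-k} . $$
\end{itemize}
\end{thm}

\begin{proof}
We first make the degrees independent of the Laplacian. Let $p'=1-\sqrt{1-p}$, so that $p/2\leq p'\leq p$ and $p'$ has the same backbone as $p$. Realize $G$ as the union of independent graphs $G_1,G_2$ with connection function $p'$. Denote their Laplacians by $L_i$ and their degree matrices by $D_i$. Then $L\geq L_i$ and $1\leq D\leq D_1+D_2$.

(a) Fix a finite $\Lambda$ and let $H=\R^\Lambda$. By the properties of $\Theta$,
\begin{align*}
\Tr(\Ll^\Lambda+\lambda)^{-k}&=\Theta(D^\Lambda,L^\Lambda+\lambda D^\Lambda)\leq\Theta(D^\Lambda,L^\Lambda+\lambda)\\
&\leq2^{k-1}\big(\Theta(D_1^\Lambda,L_2^\Lambda+\lambda)+\Theta(D_2^\Lambda,L_1^\Lambda+\lambda)\big) .
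\end{align*}
Condition on $G_1$ and apply Proposition \ref{prop:core} to $G_2$, with $V=D_1^\Lambda$ and $A=L_B^\Lambda+\lambda$. The indices are the pairs $e=\{x,y\}$ outside $B$ that meet $\Lambda$, and $b_e$ is the restriction of $\one_x-\one_y$ to $\Lambda$. By Lemma \ref{lem:res}, condition \eqref{eq:hyp} holds with $2R$ in place of $R$. Also $A+K\geq\frac12(\Lb^\Lambda+\lambda)$. Thus, with the corresponding $a_0$,
$$ \E\Tr(\Ll^\Lambda+\lambda)^{-k}\leq(4/a_0)^k\,\E\,\Theta(D_1^\Lambda,\Lb^\Lambda+\lambda) . $$

The matrix $Q=(\Lb^\Lambda+\lambda)^{-1}$ is deterministic and has non-negative entries. So H\"older's inequality gives, with $x_{k+1}=x_1$,
\begin{equation}\label{eq:holder}
\E\Tr(D_1^\Lambda Q)^k=\sum_{x_1,\ldots,x_k}\E\Big[\prod_iD_1(x_i,x_i)\Big]\prod_iQ(x_i,x_{i+1})\leq\E[\deg(o)^k]\,\Tr Q^k .
\end{equation}
Since $1/a_0\leq(Ck)^C$, the claim follows from \eqref{eq:deg} and \eqref{eq:folner}.

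(b) Let $H$ be the space of functions with sum zero, and write $|_H$ for compression to $H$. The numbers $1/\gamma_i$, $i\geq2$, are the eigenvalues of the form $\min_{t\in\R}\sum_x\deg(x)(f(x)-t)^2$ relative to $\Ee_G(f)$ on $H$. The first form is at most $\ip{f,Df}$, so
$$ \sum_{i\geq2}\gamma_i^{-k}\leq\Theta(D|_H,L|_H) . $$
The argument of (a), with $A=L_B|_H$ and $b_e=\one_x-\one_y$, bounds the expectation of the right side by $(4/a_0)^k\,\E\Tr(D_1\Lb^+)^k$. Here $\Lb^+$ is the pseudo-inverse of $\Lb$.

Now $\Lb^+\leq2Q$ for $Q=(\Lb+\mu_2)^{-1}$. This matrix has non-negative entries and satisfies $\Tr Q^k\leq2\sum_{i\geq2}\mu_i^{-k}$. We finish as in \eqref{eq:holder}.
\end{proof}

\section{Lower Bound}

The matching lower bound is a consequence of convexity.

\begin{prop}\label{prop:lower}
Suppose that $p$ has a backbone. If $\Gamma$ is infinite and amenable, then $\E\,\varphi(\Ll)(o,o)\geq\int\varphi\,d\nu$ for $\varphi(u)=(u+\lambda)^{-k}$ and for $\varphi(u)=e^{-tu}$. If $\Gamma$ is finite, then $\E\sum_{i\geq2}\gamma_i^{-k}\geq\sum_{i\geq2}\mu_i^{-k}$ and $\E\gamma_2\leq\mu_2$.
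\end{prop}

\begin{proof}
Since $D\geq1$, each eigenvalue of $\Ll^\Lambda$ is at most the corresponding eigenvalue of $L^\Lambda$. The function $\varphi$ is decreasing and convex, and so $A\mapsto\Tr\varphi(A)$ is convex. By Jensen's inequality,
$$ \E\Tr\varphi(\Ll^\Lambda)\geq\E\Tr\varphi(L^\Lambda)\geq\Tr\varphi(\Lb^\Lambda) . $$
Now use \eqref{eq:folner}. The finite case is the same, applied on the functions with sum zero. For the last claim, test $L$ on an eigenvector of $\Lb$ with eigenvalue $\mu_2$.
\end{proof}

The two bounds determine return probabilities and mixing times. Let $h(t)=\int e^{-t\mu}d\nu(\mu)$ be the return probability of the mean network.

\begin{cor}\label{cor:heat}
In the setting of Theorem \ref{thm:upper}(a), suppose that $h(t)\leq2^rh(2t)$ for some $r$ and all $t>0$. Then for all $t>0$,
$$ h(t)\leq\E\,e^{-t\Ll}(o,o)\leq Ch(t) . $$
\end{cor}

\begin{proof}
The lower bound is in Proposition \ref{prop:lower}. Fix an integer $k>r$. We have $e^{-tu}\leq C(1+tu)^{-k}$ for $u\geq0$. So Theorem \ref{thm:upper}, with $\lambda=1/t$, gives
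$$ \E\,e^{-t\Ll}(o,o)\leq C\int(1+t\mu)^{-k}d\nu(\mu)=\frac{C}{(k-1)!}\int_0^\infty v^{k-1}e^{-v}h(vt)\,dv . $$
It remains to note that $h(vt)\leq2^r\max\{1,v^{-r}\}h(t)$.
\end{proof}

\begin{cor}\label{cor:mix}
Consider finite groups of order $N\to\infty$, with connection functions that have backbones. Suppose that $|p|$ is bounded and that $M_q$ is bounded for some fixed $q>1$. Then there is $C$ such that
$$ \lim_{N\to\infty}\Pr\Big[\frac{1}{\mu_2\log N}\leq\tau(G)\leq\frac{\log^CN}{\mu_2}\Big]=1 . $$
If also $\sum_{i\geq2}(\mu_2/\mu_i)^k$ is bounded for some fixed $k$, then $\gamma_2/\mu_2$ and $\mu_2/\gamma_2$ are both tight.
\end{cor}

\begin{proof}
The lazy walk has spectral gap $\gamma_2/2$, and its stationary measure is at least $N^{-2}$ at every vertex. Hence $1/(2\gamma_2)\leq\tau(G)\leq C\gamma_2^{-1}\log N$, see \cite[Chapter 12]{LP}. By Markov's inequality, $\Pr[\gamma_2>u\mu_2]\leq1/u$ and
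$$ \Pr\Big[\gamma_2<\frac{\mu_2}{u(Ck)^C}\Big]\leq u^{-k}\sum_{i\geq2}(\mu_2/\mu_i)^k . $$
For the first claim, take $u=\frac12\log N$ in the first bound, and $u=e^2$ and $k=\lceil\log N\rceil$ in the second. For the second claim, keep $k$ fixed.
\end{proof}

For the model of \cite{BBY} with $1<s<2$ we have $\mu_i\asymp(i/N)^{s-1}$ for $i\geq2$. So Corollary \ref{cor:mix} applies with any $1<q<1/(s-1)$, and gives the estimate of that paper as a special case.

\section{A Phase Transition}

We now turn to the spanning forest.

\begin{thm}\label{thm:usf}
Let $\Gamma$ be infinite and let $p$ be any connection function with a backbone. If $M_2=\infty$, then the forest of $G$ is a.s.\ a single tree. If $M_2<\infty$, then it a.s.\ has infinitely many trees.
\end{thm}

The first half does not need the backbone.

\begin{prop}\label{prop:tree}
Let $p$ be any connection function with $M_2=\infty$. Then a.s.\ the forest of every infinite cluster of $G$ is a single tree.
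\end{prop}

\begin{proof}
Let $\mathcal A$ be the event that the cluster of $o$ is infinite and contains vertices $u,v$ from which independent walks have disjoint traces with positive probability. On $\mathcal A$ the cluster is transient. By (F1) it suffices to show that $\Pr[\mathcal A]>0$ implies $M_2<\infty$.

Put $Z=\E[\deg(o)\one_{\mathcal A}]$ and bias the law of $G$ by $\deg(o)\one_{\mathcal A}/Z$. Given $G$, let $(X_n)_{n\in\Z}$ consist of two independent walks from $X_0=o$. Write $\Eh$ for the resulting expectation. By mass transport, the law of the graph and the path, as seen from the current position, is invariant under time shifts and under time reversal.

{\bf Step 1: escaping from the path.}
Let $S=\{X_n:n\in\Z\}$. If $n$ is the time of the last visit of $X$ to $X_n$, let $\eta_n$ be the probability that an independent walk from $X_n$ avoids $S$ at all positive times. Otherwise let $\eta_n=0$. The sequence $(\eta_n)$ is stationary and takes values in $[0,1]$. Decomposing an independent walk from $o$ according to its last visit to $S$ gives
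\begin{equation}\label{eq:last}
\sum_{n\in\Z}\eta_n\,g(o,X_n)\leq\sum_{n\in\Z}\eta_n\deg(X_n)\,g(o,X_n)\leq1 .
\end{equation}

We claim that $\kappa:=\Eh\,\eta_0>0$. Let $X'$ be an independent walk from $v$. With positive probability, $X'$ is such that a walk from $u$ has a positive chance to avoid it. Given such an $X'$, with positive probability both halves of $X$ follow a fixed path from $o$ to $u$ and then avoid $X'$. In that case $X'$ visits $S$ only finitely often. Since a walk from $o$ can reach $v$, it too has a last visit to $S$ with positive probability. So $\sum_n\eta_n>0$ with positive probability, and the claim follows by stationarity.

Let $T$ range over $1,2,4,\ldots$, and put
$$ \zeta_T=\sum_{m=0}^{T-1}\eta_m\one_{X_m},\qquad g_T(x,y)=\sum_{t=T}^{2T-1}\frac{P^{2t}(x,y)}{\deg(y)} . $$
By reversibility of $P$ and stationarity,
$$ \sum_{t=T}^{2T-1}\Eh\sum_y\frac{(\zeta_TP^t)(y)^2}{\deg(y)}
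=\Eh\sum_{0\leq m,n<T}\eta_m\eta_n\,g_T(X_m,X_n)\leq T\,\Eh\sum_{n\in\Z}\eta_n\,g_T(o,X_n) . $$
As $\sum_Tg_T\leq g$, we obtain from \eqref{eq:last} that
\begin{equation}\label{eq:budget}
\sum_T\frac1T\sum_{t=T}^{2T-1}\Eh\sum_y\frac{(\zeta_TP^t)(y)^2}{\deg(y)}\leq1 .
\end{equation}

{\bf Step 2: the walk is slow in the spectral embedding.}
Put $\eps=\kappa Z/24$ and fix $T$. Let $\Pi$ be the spectral projection of $\Lb$ onto $[0,\eps/T]$, and let $\nu_T=\nu([0,\eps/T])$. The map $\Phi(y)=\Pi\one_y\in\ell^2(\Gamma)$ is equivariant, and $\norm{\Phi(y)}^2=\nu_T$. Set $d_n=\Eh\norm{\Phi(X_n)-\Phi(o)}^2$. Then
$$ d_1\leq\frac1Z\sum_yp(y)\norm{\Phi(y)-\Phi(o)}^2=\frac2Z(\Lb\Pi)(o,o)\leq\frac{2\eps\nu_T}{ZT} . $$

We bound $d_n$ by the forward and backward martingale decomposition, as in \cite{NPSS}. Let $\Delta(x)=\sum_yP(x,y)(\Phi(y)-\Phi(x))$, and put
$$ U_j^+=\Phi(X_{j+1})-\Phi(X_j)-\Delta(X_j),\qquad U_j^-=\Phi(X_j)-\Phi(X_{j+1})-\Delta(X_{j+1}) . $$
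Then
$$ 2(\Phi(X_n)-\Phi(X_0))=\sum_{j=0}^{n-1}U_j^+-\sum_{j=0}^{n-1}U_j^-+\Delta(X_0)-\Delta(X_n) . $$
The $U_j^+$, $j\geq0$, are martingale differences, so the first sum has mean squared norm at most $nd_1$. By time reversal and equivariance, the same is true of the second sum. Each of the last two terms has mean squared norm at most $d_1$. Thus $d_n\leq4nd_1$, and by the choice of $\eps$,
\begin{equation}\label{eq:slow}
d_n\leq\kappa\nu_T\qquad\text{for }n\leq3T .
\end{equation}

{\bf Step 3: a test function.}
Let $\psi(y)=\Pi(o,y)=\nu_T-\frac12\norm{\Phi(y)-\Phi(o)}^2$. Then $\psi\leq\nu_T$ and $\sum_y\psi(y)^2=\nu_T$. For $0\leq m<T$ and $t<2T$, using $0\leq\eta_m\leq1$ and \eqref{eq:slow},
$$ \Eh\big[\eta_m\,(P^t\psi)(X_m)\big]\geq\kappa\nu_T-\tfrac12d_{m+t}\geq\tfrac12\kappa\nu_T . $$
Sum over $m$ and apply Cauchy--Schwarz to get
$$ \big(\tfrac12\kappa T\nu_T\big)^2\leq\Eh\sum_y\frac{(\zeta_TP^t)(y)^2}{\deg(y)}\cdot\Eh\sum_y\deg(y)\psi(y)^2 . $$
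The last factor is at most $\nu_T\,\E[\deg(o)^2]/Z$. So the first factor on the right is at least $cT^2\nu_T$, with $c$ independent of $T$ and $t$. Now \eqref{eq:budget} gives
$$ \sum_TT^2\,\nu([0,\eps/T])<\infty . $$
For $0<\mu\leq\eps$, the sum of $T^2$ over dyadic $T\leq\eps/\mu$ is at least $\eps^2/(4\mu^2)$. Hence $M_2<\infty$.
\end{proof}

For the second half we use the following criterion. The set $W$ will be needed in Section \ref{sec:diluted}.

\begin{lem}\label{lem:many}
Let $p$ be any connection function. Let $W$ be a random set of vertices lying in infinite clusters, such that the law of $(G,W)$ is $\Gamma$-invariant. Suppose that a.s.\ $\sum_{y\in W}g(x,y)^2<\infty$ for all $x\in W$. Then a.s.\ the forest of every cluster that meets $W$ has infinitely many trees.
\end{lem}

\begin{proof}
Let $W_m=\{x\in W:\sum_{y\in W}g(x,y)^2\leq m\}$. These sets increase to $W$. Let $H(y,z)$ be the probability that the walk from $y$ first hits $W_m$ at $z$, and put $J(z)=\sum_y\deg(y)^2H(y,z)$. By mass transport, $\E J(o)\leq\E\deg(o)^2$.

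For $x\in W_m$, the strong Markov property gives $g(y,x)=\sum_zH(y,z)g(z,x)$. So by Cauchy--Schwarz,
$$ \sum_y\deg(y)^2g(x,y)^2\leq\sum_{z\in W_m}g(x,z)^2J(z) . $$
By mass transport again,
$$ \E\Big[\one_{o\in W_m}\sum_{z\in W_m}g(o,z)^2J(z)\Big]=\E\Big[\one_{o\in W_m}J(o)\sum_{x\in W_m}g(x,o)^2\Big]\leq m\,\E\deg(o)^2 . $$
Thus a.s.\ $\sum_y\deg(y)^2g(x,y)^2<\infty$ for every $x\in W$. This sum is the expected number of pairs of times at which two independent walks from $x$ occupy the same vertex. Now apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:usf}]
If $M_2=\infty$, use Proposition \ref{prop:tree}. Suppose that $M_2<\infty$. By Lemma \ref{lem:many} with $W=\Gamma$, it suffices to show that $\E\sum_yg(o,y)^2<\infty$.

If $\Gamma$ is amenable, apply Theorem \ref{thm:upper}(a) with $q=k=2$ and $\lambda=0$:
$$ \E\sum_yg(o,y)^2\leq\E\sum_y\deg(o)\deg(y)\,g(o,y)^2=\E\,\Ll^{-2}(o,o)\leq CM_2 . $$
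If $\Gamma$ is non-amenable, then $L^\Lambda\geq L_B^\Lambda\geq c>0$ for every finite $\Lambda$, and so $\sum_yg(o,y)^2\leq c^{-2}$.
\end{proof}

\begin{cor}\label{cor:zd}
Let $\Gamma=\Z^d$, let $p=1$ on the nearest neighbors of the origin, and let $p(x)\asymp|x|^{-s}$ with $s>d$. If $d\leq3$ and $s\geq3d/2$, or if $d=4$ and $s>6$, then the forest is a.s.\ a single tree. In all other cases it a.s.\ has infinitely many trees.
\end{cor}

\begin{proof}
The function $\Psi$ in \eqref{eq:psi} vanishes only at $0$. Near $0$ it is of order $|\xi|^{s-d}$, $|\xi|^2\log(1/|\xi|)$ or $|\xi|^2$, according as $s<d+2$, $s=d+2$ or $s>d+2$. So $M_2=\infty$ if and only if $s\geq3d/2$ in the first case, $d\leq3$ in the second, and $d\leq4$ in the third.
\end{proof}

The criterion also resolves finer scales and irregular $p$. Here are two examples on $\Z$, both with $p(\pm1)=1$. If $p(x)\asymp|x|^{-3/2}\log^b(1+|x|)$, then $\Psi(\xi)\asymp|\xi|^{1/2}\log^b(1/|\xi|)$ near $0$, and the forest is a tree if and only if $b\leq1/2$. If $p(\pm2^j)=2^{-\alpha j}$ for $j\geq0$, with $0<\alpha<2$, and $p=0$ elsewhere, then $\Psi(\xi)\asymp|\xi|^\alpha$, and the forest is a tree if and only if $\alpha\geq1/2$.

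\section{Removing the Backbone}\label{sec:diluted}

Let $\Gamma=\Z^d$ and $p(x)=1-e^{-\beta J(x)}$, where $J$ is symmetric and $J(x)\asymp|x|^{-s}$ for $x\neq0$, with $s>d$. Let $\beta_c$ be the percolation threshold. For $\beta>\beta_c$ there is a.s.\ a unique infinite cluster \cite{AKN}.

\begin{thm}\label{thm:diluted}
Let $\beta>\beta_c$. If $s<3d/2$, then the forest of the infinite cluster a.s.\ has infinitely many trees. If $d\leq3$ and $s\geq3d/2$, or if $d=4$ and $s>6$, then it is a.s.\ a single tree. In particular, for $d\leq3$ it is a tree if and only if $s\geq3d/2$.
\end{thm}

\begin{proof}
The second statement follows from Proposition \ref{prop:tree} and the computation in Corollary \ref{cor:zd}. So assume that $\alpha:=s-d<d/2$.

Fix $\beta'\in(\beta_c,\beta)$ and write $G=G'\cup G''$, where $G'$ and $G''$ are independent, with parameters $\beta'$ and $\beta-\beta'$. Let $B$ now denote the infinite cluster of $G'$. Let $U$ be its vertex set and $\theta>0$ its density. We find a subset of $U$ on which $B$ can serve as a backbone. The pruning used for this is in the spirit of \cite{BLS}.

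{\bf Step 1: pruning.}
We use two families of random partitions, indexed by $j\geq1$. They are independent of $G''$, and their joint law with $G'$ is translation invariant.

The partitions $\mathcal Q_j$ divide $\Z^d$ into nested cubes of side $2^j$, with uniformly random shifts.

The partition $\mathcal V_j$ divides $U$ into the Voronoi cells, in the graph metric of $B$, of a maximal set with mutual distances greater than $2^{j+1}$. Such a set can be chosen invariantly by a greedy procedure with independent labels, and labels also break ties. Each cell contains the ball of radius $2^j$ around its center. So it has at least $2^j$ vertices, and its diameter in the metric of $B$ is at most $2^{j+2}$.

Put $\eps_j=\theta/(8j^2)$. Start with the set $U$, and go through a fixed sequence in which each of these partitions appears infinitely often. When $\mathcal Q_j$ or $\mathcal V_j$ is examined, empty every cell $S$ that has fewer than $\eps_j|S|$ remaining points. Let $W$ be the set of points that are never removed.

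A cell is emptied in this way at most once. So by mass transport, $\Pr[0\in U\setminus W]\leq2\sum_j\eps_j<\theta$, and hence $\Pr[0\in W]>0$. By construction,
\begin{equation}\label{eq:thick}
|W\cap S|\geq\eps_j|S|\qquad\text{for every cell $S$ of $\mathcal Q_j$ or $\mathcal V_j$ that meets $W$.}
\end{equation}

{\bf Step 2: a capacity bound.}
For $x,y\in W$ let $w(x,y)$ be the probability that $\{x,y\}$ is an edge of $G''$, and let $w=0$ on all other pairs. Fix $\sigma$ with $1/2<\sigma<1-\alpha/d$. We claim that for every finitely supported $f$ and every finite non-empty $S\subset W$,
\begin{equation}\label{eq:cap}
\min_{x\in S}f(x)^2\leq C|S|^{-\sigma}\Ee_w(f) .
\end{equation}
Here and below the constants are deterministic.

For $x\in W$, let $f_j(x)$ be the average of $f$ over the points of $W$ in the cube of $\mathcal Q_j$ that contains $x$. Any two distinct such points have $w\geq c2^{-js}$. Write the variance in each cube as a sum over pairs and use \eqref{eq:thick}. This gives
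$$ \sum_{x\in W}(f(x)-f_j(x))^2\leq Cj^22^{j\alpha}\Ee_w(f) . $$
The difference $f_j(x)-f_{j+1}(x)$ is an average of $f-f_{j+1}$ over at least $\eps_j2^{jd}$ points. So its square is at most $Cj^42^{j(\alpha-d)}\Ee_w(f)$. Since $f_j(x)\to0$ as $j\to\infty$, telescoping gives $f_j(x)^2\leq Cj^42^{j(\alpha-d)}\Ee_w(f)$. Therefore
$$ \min_{x\in S}f(x)^2\leq Cj^4\big(2^{j\alpha}/|S|+2^{j(\alpha-d)}\big)\Ee_w(f) . $$
Taking the least $j\geq1$ with $2^{jd}\geq|S|$ proves \eqref{eq:cap}.

Next, let $x\in W$, and apply \eqref{eq:cap} to the points of $W$ in the cell of $\mathcal V_j$ that contains $x$. There are at least $\eps_j2^j$ of them, and each is joined to $x$ by a path in $B$ of length at most $2^{j+2}$. As $\sigma>1/2$,
$$ f(x)^2\leq C\big(2^j\Ee_B(f)+2^{-j/2}\Ee_w(f)\big) . $$
Choosing $2^j$ of order $a^{-2/3}$, we get for $0<a\leq1$
\begin{equation}\label{eq:resW}
f(x)^2\leq Ca^{-2/3}\big(\Ee_B(f)+a\Ee_w(f)\big) .
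\end{equation}

{\bf Step 3: the Green function.}
Condition on $B$ and $W$, and fix a box $\Lambda$. Apply Proposition \ref{prop:core} with $H=\R^{\Lambda\cap U}$, $A=L_B^{\Lambda\cap U}$ and $k=2$. Take $V$ to be multiplication by $\one_W$, and take as random edges the edges of $G''$ that have both ends in $W$ and meet $\Lambda$. By \eqref{eq:resW}, condition \eqref{eq:hyp} holds with $\delta=1/3$.

To bound $\Theta(V,A+K)$, fix $x\in W\cap\Lambda$ and let $u=(A+K)^{-1}\one_x$, extended by zero. Let $t$ be the $n$-th largest value of $u$ on $W\cap\Lambda$, and put $f=\min\{u,t\}$. Then
$$ \Ee_w(f)\leq\ip{f,(A+K)f}\leq\ip{f,(A+K)u}=f(x)\leq t . $$
So \eqref{eq:cap} gives $t\leq Cn^{-\sigma}$. Since $2\sigma>1$, we have $\sum_{y\in W}u(y)^2\leq C$. Summing over $x$ gives $\Theta(V,A+K)\leq C|\Lambda|$.

Let $g_\Lambda$ be the Green function of the walk on the infinite cluster of $G$, killed on leaving $\Lambda$. The form $\Ee_G$ is at least half the sum of the forms of $B$ and of the edges of $G''$ inside $W$. By the variational formula $\ip{v,g_\Lambda v}=\sup_f\big(2\ip{v,f}-\Ee_G(f)\big)$, it follows that
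$$ g_\Lambda\leq2\Big(A+\sum_e\omega_eb_eb_e^T\Big)^{-1} $$
as quadratic forms on functions supported in $W\cap\Lambda$. Hence Proposition \ref{prop:core} gives
$$ \E\sum_{x,y\in W\cap\Lambda}g_\Lambda(x,y)^2\leq C|\Lambda| . $$

Divide by $|\Lambda|$ and let $\Lambda$ increase to $\Z^d$, as in \eqref{eq:folner}. We obtain
$$ \E\Big[\one_{0\in W}\sum_{y\in W}g(0,y)^2\Big]\leq C . $$
By Lemma \ref{lem:many}, the forest of the infinite cluster has infinitely many trees with positive probability. By ergodicity this probability is one.
\end{proof}

\end{document}
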